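\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Capacity potentials and a short proof of homogenization for Lam\'e systems with clamped holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short variational proof of Jing's qualitative and quantitative homogenization theorems for the Lam\'e system in a periodically perforated domain with clamped holes. It covers all dimensions $d\ge2$ and all regimes of hole sizes. The main step is an inequality that recovers the mean of a field vanishing on a hole from its pairing with a truncated capacity potential. This inequality gives both the Poincar\'e inequality of the perforated cell and the convergence rate of the cell problem, and the theorems then follow from a single residual estimate.

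\smallskip

\noindent{\bf Key words}: periodic homogenization, perforated domain, Lam\'e systems, capacity, correctors.

\smallskip

\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 35J57, 74Q05
\end{abstract}

\maketitle

%%%%%%%%%%%%%%
\section{Introduction}

We consider an elastic body that is held fixed along its outer boundary and along a periodic array of small holes. The body occupies a domain $D^\eps\subset\R^d$, $d\ge2$. The period is $\eps$, and the holes have size $\eps\eta$, where $\eta$ may vary with $\eps$. Under a load $f$, the displacement solves
\begin{equation}\label{eq:lame}
Lu^\eps=f\quad\text{in }D^\eps,\qquad u^\eps=0\quad\text{on }\partial D^\eps,\qquad\text{where}\quad L:=-\mu\Delta-(\lambda+\mu)\nabla\dv.
\end{equation}
The Lam\'e constants satisfy $\mu>0$ and $d\lambda+2\mu>0$, and hence $\lambda+\mu>0$. Jing \cite{Jing21} found the limit of $u^\eps$ in each regime of $\eta$ and proved error estimates with correctors. Our aim is to prove these results by elementary means.

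For the Laplacian, the critical size of the holes and the zeroth order term it produces go back to Cioranescu and Murat \cite{CM}, and error estimates to Kacimi and Murat \cite{KM}. Allaire treated the Stokes system in \cite{Al1}, and in \cite{Al2} he identified the limit of its periodic cell problem as $\eta\to0$. Jing \cite{Jing20} and Lu \cite{Lu} showed that Tartar's test functions \cite{Tartar}, built from the cell problem, handle all regimes together. Error estimates then require a convergence rate for the cell problem. In \cite{Jing20,Jing21,JLP} this rate comes from periodic layer potentials. For the Lam\'e system the boundary operators are not compact, and \cite{Jing21} inverts them using singular integral theory, Rellich identities and a semi-Fredholm argument. We know of no other proof of the theorems of \cite{Jing21}. For scalar equations with large holes and no periodicity, see the recent work of Sato \cite{Sato}.

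\medskip

Our proof takes place on the unit cell $Y$. Let $\kappa^2M$ be the capacity matrix of the hole, to leading order, and let $a_Y$ be the bilinear form of $L$. We multiply the capacity potential of the hole by a fixed cut-off function. The resulting matrix field $Q$ satisfies
\begin{equation}\label{eq:idea}
a_Y(Q\xi,w)=-\kappa^2M\xi\cdot\langle w\rangle+O\big(\kappa^2|\xi|\,\|\nabla w\|_{L^2(Y)}\big)
\end{equation}
for every $w$ that vanishes on the hole, where $\langle w\rangle$ is the mean of $w$. To see this, one subtracts the mean from $w$ and moves the cut-off from $Q$ onto $w-\langle w\rangle$. The new test field equals $-\langle w\rangle$ on the hole, so its pairing with the potential is given by the definition of capacity. Read as a bound on $\langle w\rangle$, formula \eqref{eq:idea} is the Poincar\'e inequality of the perforated cell. Read as an equation for $I-Q$, it says that this field almost solves the cell problem. These two facts take the place of the layer potential analysis.

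Building test functions from an exterior solution is an idea of \cite{CM,Al1}, and our passage from a residual bound to error estimates is the usual energy argument, as in \cite{KM,Al1,Jing21}. The closest precursors of \eqref{eq:idea} are the scalar correctors of Shen and Wallace \cite{SW} and of Righi and Shen \cite{RS}, which follow Allaire's construction and solve approximate equations involving the capacity. In \cite{RS} the exterior solution is joined to a constant by solving a Dirichlet problem in an annulus. The estimates there use a far-field expansion, the maximum principle and a separate Poincar\'e lemma. The derivation of \eqref{eq:idea} needs none of these, and no boundary integral or regularity up to a boundary. Only the size of the potential away from the hole enters. Apart from Kelvin's fundamental solution, we rely only on textbook facts about Sobolev spaces and constant coefficient elliptic systems.

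Section \ref{sec:main} fixes the setting and states the theorems. Section \ref{sec:pot} proves \eqref{eq:idea}, and section \ref{sec:cell} applies it to the cell problem. The limits are identified in section \ref{sec:qual}, and the error estimates are proved in section \ref{sec:quant}. The appendix checks that our effective matrix is the one in \cite{Jing21}.

\smallskip

\noindent{\bfseries Notations.} We write $Y=(-\frac12,\frac12)^d$, $\bT^d=\R^d/\Z^d$ and $\langle w\rangle=\int_Yw$, and $B_r$ is the ball of radius $r$ about the origin. Repeated indices are summed, and $L$ acts on matrix fields column by column. For vector fields on $\Omega\subseteq\R^d$ we set
\[
a_\Omega(u,w)=\int_\Omega\mu\,\nabla u:\nabla w+(\lambda+\mu)\dv u\,\dv w .
\]
This form is symmetric, and $a_\Omega(w,w)$ is comparable to $\|\nabla w\|^2_{L^2(\Omega)}$. Elements of $H^1_0(D^\eps)$ are always extended by zero. Constants $C$, including those implicit in $O(\cdot)$, depend only on $d,\lambda,\mu$, on the sets $D$ and $T$, and on the limits $\eta_0$ or $\sigma_0$ introduced below.

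%%%%%%%%%%%%%%
\section{Preliminaries and main results}\label{sec:main}

\subsection{Geometry and asymptotic regimes}
Throughout the paper we make the following assumptions, which are weaker than (A1)--(A3) of \cite{Jing21}.
\begin{itemize}
\item[(H1)] $D$ and $T$ are bounded open subsets of $\R^d$ with Lipschitz boundaries.
\item[(H2)] $B_r\subset T$ for some $r>0$, and $\ol T\subset B_{1/2}$.
\end{itemize}
For $\eta=\eta_\eps\in(0,1]$ we put $D^\eps=D\setminus\bigcup_{n\in\Z^d}\eps(n+\eta\ol T)$. Given $f\in L^2(D)$, the solution of \eqref{eq:lame} is the unique $u^\eps\in H^1_0(D^\eps)$ with $a_D(u^\eps,w)=\int_Df\cdot w$ for all $w\in H^1_0(D^\eps)$.

The setting is called \emph{classical} if $\eta\to\eta_0>0$ as $\eps\to0$, and \emph{dilute} if $\eta\to0$. In the dilute setting we may assume $\eta\le\frac14$. Define
\begin{equation}\label{eq:kappa}
\kappa=\begin{cases}\eta^{\frac{d-2}2}&\text{dilute setting, }d\ge3,\\ |\log\eta|^{-\frac12}&\text{dilute setting, }d=2,\\ 1&\text{classical setting,}\end{cases}
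\qquad\qquad\sigma_\eps=\frac\eps\kappa .
\end{equation}
Note that $\kappa\le1$. The regime is \emph{super-critical} if $\sigma_\eps\to0$, \emph{critical} if $\sigma_\eps\to\sigma_0\in(0,\infty)$, and \emph{sub-critical} if $\sigma_\eps\to\infty$. The classical setting is super-critical.

\subsection{Elastostatic capacity and the cell problem}\label{sec:cap}
Let $\omega_d$ be the area of the unit sphere. Kelvin's matrix, which satisfies $LE=\delta_0I$, is
\[
E(x)=\frac{c_1}{\omega_d}\,h(x)I+\frac{c_2}{\omega_d}\frac{x\otimes x}{|x|^d},\qquad c_1=\frac12\Big(\frac1\mu+\frac1{\lambda+2\mu}\Big),\quad c_2=\frac12\Big(\frac1\mu-\frac1{\lambda+2\mu}\Big),
\]
where $h(x)=|x|^{2-d}/(d-2)$ for $d\ge3$ and $h(x)=-\log|x|$ for $d=2$.

Suppose $d\ge3$. The space $\dot H^1$ of fields in $L^{2d/(d-2)}(\R^d)$ with gradient in $L^2$ is a Hilbert space under $a_{\R^d}$. For $\xi\in\R^d$, let $W\xi$ be the element of least energy among those equal to $\xi$ on $T$. It is characterized by being orthogonal to all fields that vanish on $T$, so it is linear in $\xi$. The \emph{capacity matrix} $M_T$ is defined by $M_T\xi\cdot c=a_{\R^d}(W\xi,Wc)$, and is symmetric and positive definite. Orthogonality to $z-Wc$ gives
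\begin{equation}\label{eq:cap}
a_{\R^d}(W\xi,z)=M_T\xi\cdot c\qquad\text{whenever $z\in\dot H^1$ equals the constant $c$ on $T$.}
\end{equation}

If $U\in\dot H^1$ and the distribution $F=LU$ has compact support, then
\begin{equation}\label{eq:rep}
U=E*F.
\end{equation}
Indeed, $U-E*F$ is a tempered solution of the homogeneous system. The symbol of $L$ is invertible away from the origin, so this solution is a polynomial. It is zero because it belongs to $L^{2d/(d-2)}$ outside a ball. Since $LW$ is supported in $\ol T\subset B_{1/2}$, and $|\nabla^jE(x)|\le C_j|x|^{2-d-j}$ for all $j\ge0$, we obtain
\begin{equation}\label{eq:decay}
|W(x)|+|x|\,|\nabla W(x)|\le C|x|^{2-d}\qquad\text{for }|x|\ge1 .
\end{equation}

Now let $d\ge2$, and let $H_\eta$ be the space of vector fields in $H^1(\bT^d)$ that vanish on $\eta T$. By (H1), smooth fields vanishing near $\eta\ol T$ are dense in $H_\eta$. The solution of the \emph{cell problem} is the matrix field $\chi_\eta$, with columns in $H_\eta$, such that
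\begin{equation}\label{eq:cell}
a_Y(\chi_\eta\xi,w)=\xi\cdot\langle w\rangle\qquad\text{for all }\xi\in\R^d,\ w\in H_\eta .
\end{equation}
Taking $w=\chi_\eta c$ shows that $\langle\chi_\eta\rangle$ is symmetric and positive definite. The effective matrix and the oscillating field are
\begin{equation}\label{eq:M}
M=\begin{cases}M_T&\text{dilute setting, }d\ge3,\\ \frac{2\pi}{c_1}I&\text{dilute setting, }d=2,\\ \langle\chi_{\eta_0}\rangle^{-1}&\text{classical setting,}\end{cases}
\qquad\qquad v^\eps(x)=\kappa^2\chi_\eta\Big(\frac x\eps\Big).
\end{equation}
In the dilute setting the columns of $v^\eps$ are the fields $v^\eps_k$ of \cite{Jing21}, so that $v^\eps g=g^kv^\eps_k$.

\subsection{Main results}
The next two statements are Theorems 2.2 and 2.3 of \cite{Jing21}; see Remark \ref{rem:compare} for a precise comparison.

\begin{theorem}\label{thm:qual}
Let $d\ge2$ and $f\in L^2(D)$. As $\eps\to0$, the following holds.
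\begin{itemize}
\item[(1)] In the super-critical regime, $u^\eps/\sigma_\eps^2\rightharpoonup u:=M^{-1}f$ weakly in $L^2(D)$.
\item[(2)] In the critical regime, $u^\eps\rightharpoonup u$ weakly in $H^1_0(D)$, where $u\in H^1_0(D)$ is the unique solution of $Lu+\sigma_0^{-2}Mu=f$.
\item[(3)] In the sub-critical regime, $u^\eps\rightharpoonup u$ weakly in $H^1_0(D)$, where $u\in H^1_0(D)$ is the unique solution of $Lu=f$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:quant}
Let $d\ge2$ and $\eta\to0$. Suppose that the limit $u$ in Theorem \ref{thm:qual} belongs to $W^{2,d}(D)\cap H^1_0(D)$. Then the following holds for all sufficiently small $\eps$.
\begin{itemize}
\item[(1)] In the super-critical regime,
\[
\Big\|\frac{u^\eps}{\sigma_\eps^2}-v^\eps f\Big\|_{H^1(D)}+\frac1{\sigma_\eps}\Big\|\frac{u^\eps}{\sigma_\eps^2}-v^\eps f\Big\|_{L^2(D)}\le C(\sigma_\eps+\kappa)\|f\|_{W^{2,d}}.
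\]
\item[(2)] In the critical regime,
\[
\Big\|u^\eps-\frac{\sigma_\eps^2}{\sigma_0^2}\,v^\eps Mu\Big\|_{H^1(D)}\le C\big(\eps+|\sigma_\eps^2-\sigma_0^2|\big)\|u\|_{W^{2,d}}.
\]
\item[(3)] In the sub-critical regime,
\[
\|u^\eps-v^\eps Mu\|_{H^1(D)}\le C(\sigma_\eps^{-2}+\kappa)\|u\|_{W^{2,d}}.
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:compare}
We compare with the arXiv version of \cite{Jing21}. Theorem \ref{thm:quant} is slightly stronger for $d=2$, since it asks for $u\in W^{2,2}$ in place of $u\in W^{2,\infty}$. For $d\ge3$, our $M_T$ equals the matrix $A_T^{-1}$ used there; see Appendix \ref{app}. We neither use nor reprove the results of \cite{Jing21} on layer potentials. Three points in the printed statements need to be corrected.
\begin{itemize}
\item[(a)] For $d=2$, the definition of $M$ is printed as $\frac{c_1}{2\pi}I$. The proof of Lemma 4.2 there shows that this matrix is meant to be $M^{-1}$, as in \eqref{eq:M}.
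\item[(b)] In the classical setting, the matrix $\langle\chi_{\eta_0}\rangle^{-1}$ goes with the normalization $u^\eps/\eps^2$, as in the introduction of \cite{Jing21}. This is why we set $\kappa=1$ in that case. Keeping the dilute formula for $\sigma_\eps$ only multiplies the limit by a constant.
\item[(c)] The condition $u\in H^1_0(D)$ is automatic in items (2) and (3). In item (1) it means that $f=0$ on $\partial D$. This is not stated in \cite{Jing21}, but the proof there uses it. Proposition \ref{prop:layer} shows that item (1) fails for every $f\in W^{2,d}(D)$ with nonzero trace, and gives an estimate valid for such $f$. The analogous issue for the Stokes system was pointed out in \cite{JLP}.
\end{itemize}
\end{remark}

%%%%%%%%%%%%%%
\section{The capacity potential of a small hole}\label{sec:pot}

In this section we are in the dilute setting, and norms are taken over $Y$ unless another set is shown. The first lemma is the only step of the argument that treats $d=2$ separately.

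\begin{lemma}\label{lem:P}
There is a matrix field $P\in H^1(Y)$, equal to $I$ on $\eta T$, such that
\begin{equation}\label{eq:Psize}
\|\nabla P\|_{L^2}\le C\kappa,\qquad |P|+|\nabla P|\le C\kappa^2\quad\text{in }Y\setminus B_{1/4}.
\end{equation}
Moreover, if $\xi\in\R^d$, and $z\in H^1(Y)$ has compact support in $Y$ and equals a constant $c$ on $\eta T$, then
\begin{equation}\label{eq:Pflux}
|a_Y(P\xi,z)-\kappa^2M\xi\cdot c|\le C\kappa^2|\xi|\,\|\nabla z\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $d\ge3$, take $P(y)=W(y/\eta)$. The bounds \eqref{eq:Psize} follow from $\nabla W\in L^2(\R^d)$ and \eqref{eq:decay} by scaling. The left side of \eqref{eq:Pflux} is zero, by \eqref{eq:cap} applied to $z(\eta\,\cdot)$.

For $d=2$, fix $\beta\in C_c^\infty(B_1)$ with $\beta=1$ on $B_{1/2}$, recall that $M$ is a multiple of $I$, and take
\[
P(y)=\kappa^2M\big[E(y)-(\beta E)(y/\eta)\big].
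\]
Since $E(y)-E(y/\eta)=\frac{c_1}{2\pi}|\log\eta|\,I$, we have $P=I$ on $B_{\eta/2}\supset\eta T$. Outside this ball $|\nabla P(y)|\le C\kappa^2/|y|$, and hence $\|\nabla P\|_{L^2}^2\le C\kappa^4|\log\eta|=C\kappa^2$. Outside $B_\eta$ we have $P=\kappa^2ME$. This proves \eqref{eq:Psize}.

For \eqref{eq:Pflux}, note that $z=c$ on $B_{r\eta}$. The equation $LE=\delta_0I$, tested with mollifications of $z$, gives $a_Y(E\xi,z)=\xi\cdot c$. The second term of $P$ is paired with $\nabla z$ only outside $B_{r\eta}$. As the Dirichlet integral in the plane is invariant under scaling, it contributes at most $C\kappa^2|\xi|\,\|\nabla(\beta E)\|_{L^2(\R^2\setminus B_r)}\|\nabla z\|_{L^2}$.
\end{proof}

Fix $\theta\in C_c^\infty(Y)$ with $\theta=1$ on $B_{1/4}$, and set $Q=\theta P$. Then $Q$ has compact support in $Y$ and equals $I$ on $\eta T$. By \eqref{eq:Psize} and the Poincar\'e inequality in $H^1_0(Y)$,
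\begin{equation}\label{eq:Qsize}
\|Q\|_{H^1}\le C\kappa .
\end{equation}

\begin{lemma}\label{lem:key}
For every $\xi\in\R^d$ and every $w\in H^1(Y)$ that vanishes on $\eta T$,
\begin{equation}\label{eq:key}
|a_Y(Q\xi,w)+\kappa^2M\xi\cdot\langle w\rangle|\le C\kappa^2|\xi|\,\|\nabla w\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_0=w-\langle w\rangle$, so that $\|w_0\|_{H^1}\le C\|\nabla w\|_{L^2}$ and $a_Y(Q\xi,w)=a_Y(\theta P\xi,w_0)$. When we move $\theta$ to the other argument, only terms containing $\nabla\theta$ are left over. They are supported outside $B_{1/4}$, so \eqref{eq:Psize} gives
\[
|a_Y(\theta P\xi,w_0)-a_Y(P\xi,\theta w_0)|\le C|\xi|\int_Y|\nabla\theta|\big(|P||\nabla w_0|+|\nabla P||w_0|\big)\le C\kappa^2|\xi|\,\|\nabla w\|_{L^2}.
\]
Now apply \eqref{eq:Pflux} to $z=\theta w_0$, which equals $-\langle w\rangle$ on $\eta T$ and satisfies $\|\nabla z\|_{L^2}\le C\|\nabla w\|_{L^2}$.
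\end{proof}

%%%%%%%%%%%%%%
\section{Asymptotics of the cell problem}\label{sec:cell}

We normalize the cell solution as $V=\kappa^2\chi_\eta M$. By \eqref{eq:cell},
\begin{equation}\label{eq:V}
a_Y(V\xi,w)=\kappa^2M\xi\cdot\langle w\rangle\qquad\text{for all }\xi\in\R^d,\ w\in H_\eta .
\end{equation}

\begin{proposition}\label{prop:cell}
In both the dilute and the classical setting, and for $\eps$ small,
\begin{align}
\|w\|_{L^2(Y)}&\le C\kappa^{-1}\|\nabla w\|_{L^2(Y)}\qquad\text{for all $w\in H^1(Y)$ vanishing on $\eta T$},\label{eq:poin}\\
\|V-I\|_{H^1(Y)}&\le C\kappa.\label{eq:rate}
\end{align}
Moreover, $\langle V\rangle\to I$ as $\eps\to0$.
\end{proposition}

\begin{proof}
\emph{The dilute setting.} Take $\xi=\langle w\rangle$ in \eqref{eq:key}. Since $M$ is positive definite, \eqref{eq:Qsize} gives $\kappa^2|\langle w\rangle|\le C\kappa\|\nabla w\|_{L^2}$. Together with $\|w-\langle w\rangle\|_{L^2}\le C\|\nabla w\|_{L^2}$, this is \eqref{eq:poin}.

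Next, $R=V-I+Q$ is periodic and vanishes on $\eta T$. By \eqref{eq:V} and \eqref{eq:key},
\[
a_Y(R\xi,R\xi)=\kappa^2M\xi\cdot\langle R\xi\rangle+a_Y(Q\xi,R\xi)\le C\kappa^2|\xi|\,\|\nabla(R\xi)\|_{L^2}.
\]
Hence $\|\nabla R\|_{L^2}\le C\kappa^2$, and \eqref{eq:poin} gives $\|R\|_{L^2}\le C\kappa$. As $V-I=R-Q$, we obtain \eqref{eq:rate} from \eqref{eq:Qsize}. In particular $\langle V\rangle\to I$.

\emph{The classical setting.} Here $\kappa=1$ and the holes $\eta T$ contain a fixed ball, so \eqref{eq:poin} is the ordinary Poincar\'e inequality. It bounds $\chi_\eta$ in $H^1(Y)$, which is \eqref{eq:rate}. Any weak limit of $\chi_\eta$ as $\eta\to\eta_0$ vanishes on $\eta_0T$. It satisfies \eqref{eq:cell} for smooth periodic $w$ vanishing near $\eta_0\ol T$, since such $w$ lie in $H_\eta$ when $\eta$ is close to $\eta_0$. By density, the limit is $\chi_{\eta_0}$. Thus $\langle V\rangle\to\langle\chi_{\eta_0}\rangle M=I$.
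\end{proof}

We now rescale. Put
\[
V^\eps=V(\cdot/\eps)=v^\eps M,\qquad Z^\eps=V^\eps-I,\qquad s_\eps=\min\{1,\sigma_\eps\},\qquad p=\frac{2d}{d-1}.
\]
By \eqref{eq:V}, we have $LV^\eps=\sigma_\eps^{-2}M$ outside the closed holes, so $V^\eps$ is smooth there. The embedding $H^1\subset L^p$ holds on $Y$ and on $D$ for every $d\ge2$. Since $D$ meets at most $C\eps^{-d}$ cells, \eqref{eq:rate} implies
\begin{equation}\label{eq:Z}
\|Z^\eps\|_{L^p(D)}\le C\kappa .
\end{equation}
In particular $V^\eps$ is bounded in $L^2(D)$. Its average over each cell is $\langle V\rangle\to I$, so $V^\eps\rightharpoonup I$ weakly in $L^2(D)$. Finally, summing \eqref{eq:poin} over the cells and using also the Poincar\'e inequality in $H^1_0(D)$, we get
\begin{equation}\label{eq:poinD}
\|w\|_{L^2(D)}\le Cs_\eps\|\nabla w\|_{L^2(D)}\qquad\text{for all }w\in H^1_0(D^\eps).
\end{equation}

%%%%%%%%%%%%%%
\section{Qualitative homogenization in all regimes}\label{sec:qual}

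We first check that products $V^\eps\phi$ are admissible. On $D$ we have $W^{2,d}\subset W^{1,2d}\subset C(\ol D)$. Since $\frac1p+\frac1{2d}=\frac12$, any matrix field $G$ satisfies $\|G\phi\|_{H^1}\le C\|G\|_{H^1}\|\phi\|_{W^{1,2d}}$. So $V^\eps\phi\in H^1(D)$ for $\phi\in W^{1,2d}(D)$. If $\phi$ also vanishes on $\partial D$, then $V^\eps\phi\in H^1_0(D^\eps)$, as one sees by approximating $V$ with smooth periodic fields that vanish near $\eta\ol T$.

Both theorems come from the following residual estimate.

\begin{lemma}\label{lem:res}
For all $\phi\in W^{2,d}(D)$ and $w\in H^1_0(D^\eps)$,
\begin{equation}\label{eq:res}
\Big|a_D(V^\eps\phi,w)-\int_D(L\phi+\sigma_\eps^{-2}M\phi)\cdot w\Big|\le C\kappa\,\|\phi\|_{W^{2,d}}\|\nabla w\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $L=-A_{ij}\partial_i\partial_j$ with constant matrices $A_{ij}$. We have $V^\eps\phi=\phi+Z^\eps\phi$, and $LZ^\eps=\sigma_\eps^{-2}M$ in $D^\eps$. The product rule therefore gives, in $D^\eps$,
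\[
L(V^\eps\phi)=L\phi+\sigma_\eps^{-2}M\phi-A_{ij}\big[\partial_i(Z^\eps\partial_j\phi)+\partial_j(Z^\eps\partial_i\phi)-Z^\eps\partial_i\partial_j\phi\big].
\]
By density we may assume $w\in C_c^\infty(D^\eps)$. Test this identity with $w$ and integrate by parts. Since $\frac1p+\frac1{2d}+\frac12=\frac2p+\frac1d=1$, the left side of \eqref{eq:res} is at most
\[
C\|Z^\eps\|_{L^p}\big(\|\nabla\phi\|_{L^{2d}}\|\nabla w\|_{L^2}+\|\nabla^2\phi\|_{L^d}\|w\|_{L^p}\big).
\]
We conclude by \eqref{eq:Z} and the Sobolev inequalities on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qual}]
Testing \eqref{eq:lame} with $u^\eps$ and using \eqref{eq:poinD}, we find
\begin{equation}\label{eq:apriori}
\|\nabla u^\eps\|_{L^2}\le Cs_\eps\|f\|_{L^2},\qquad\|u^\eps\|_{L^2}\le Cs_\eps^2\|f\|_{L^2}.
\end{equation}
Let $\phi\in C_c^\infty(D;\R^d)$ and take $w=u^\eps$ in \eqref{eq:res}. The right side tends to zero, because $\kappa s_\eps\le\eps$. Also $a_D(V^\eps\phi,u^\eps)=\int_Df\cdot V^\eps\phi$, and $V^\eps\rightharpoonup I$. Hence, in every regime,
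\begin{equation}\label{eq:limit}
\int_Du^\eps\cdot(L\phi+\sigma_\eps^{-2}M\phi)\longrightarrow\int_Df\cdot\phi .
\end{equation}
Recall that $M$ is symmetric. If $\sigma_\eps\to0$, then $u^\eps/\sigma_\eps^2$ is bounded in $L^2(D)$ by \eqref{eq:apriori}, and \eqref{eq:limit} shows that each weak limit point $u$ satisfies $Mu=f$. In the other two regimes $u^\eps$ is bounded in $H^1_0(D)$, and each weak limit point satisfies $Lu+\sigma_0^{-2}Mu=f$, where $\sigma_0^{-2}$ is read as $0$ in the sub-critical case. Since $M$ is positive definite, each of these problems has exactly one solution. So the whole family converges.
\end{proof}

%%%%%%%%%%%%%%
\section{Error estimates and the boundary layer}\label{sec:quant}

\subsection{Proof of Theorem \ref{thm:quant}}
Let $\phi\in W^{2,d}(D)\cap H^1_0(D)$, and set
\[
w=u^\eps-V^\eps\phi\in H^1_0(D^\eps),\qquad g=f-L\phi-\sigma_\eps^{-2}M\phi .
\]
By \eqref{eq:lame} and \eqref{eq:res}, we have $a_D(w,w)\le\int_Dg\cdot w+C\kappa\|\phi\|_{W^{2,d}}\|\nabla w\|_{L^2}$. With \eqref{eq:poinD} this yields
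\begin{equation}\label{eq:master}
\|w\|_{H^1}+s_\eps^{-1}\|w\|_{L^2}\le C\big(s_\eps\|g\|_{L^2}+\kappa\|\phi\|_{W^{2,d}}\big).
\end{equation}
Recall that $V^\eps=v^\eps M$. The three estimates are \eqref{eq:master} for three multiples of $u$.
\begin{itemize}
\item[(1)] Take $\phi=\sigma_\eps^2u$. Then $V^\eps\phi=\sigma_\eps^2v^\eps f$, $g=-\sigma_\eps^2Lu$ and $s_\eps=\sigma_\eps$. Divide \eqref{eq:master} by $\sigma_\eps^2$.
\item[(2)] Take $\phi=(\sigma_\eps^2/\sigma_0^2)u$. Then $g=(1-\sigma_\eps^2/\sigma_0^2)Lu$, and $\kappa=\eps/\sigma_\eps\le C\eps$.
\item[(3)] Take $\phi=u$. Then $g=-\sigma_\eps^{-2}Mu$. \qed
\end{itemize}

\subsection{Loads with nonzero trace}
The proofs of both theorems are now complete. It remains to justify Remark \ref{rem:compare}(c).

\begin{proposition}\label{prop:layer}
In the dilute super-critical regime, let $f\in W^{2,d}(D)$ and $\zeta^\eps=u^\eps/\sigma_\eps^2-v^\eps f$. Then, for small $\eps$,
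\begin{equation}\label{eq:layer}
\|\zeta^\eps\|_{H^1(D)}+\sigma_\eps^{-1}\|\zeta^\eps\|_{L^2(D)}\le C\sigma_\eps^{-1/2}\|f\|_{W^{2,d}}.
\end{equation}
Moreover, $\zeta^\eps\to-M^{-1}f$ in $L^2(\partial D)$. In particular, $\|\zeta^\eps\|_{H^1(D)}\to0$ only if $f=0$ on $\partial D$.
\end{proposition}

\begin{proof}
Let $u=M^{-1}f$, so that $v^\eps f=V^\eps u$. For $\eps\le t\le1$, the strip $S_t=\{x\in D:\dist(x,\partial D)<t\}$ meets at most $Ct\eps^{-d}$ cells. Hence \eqref{eq:rate} gives
\begin{equation}\label{eq:strip}
\|Z^\eps\|^2_{L^2(S_t)}+\eps^2\|\nabla Z^\eps\|^2_{L^2(S_t)}\le Ct\kappa^2 .
\end{equation}
By the trace inequality at scale $\eps$,
\[
\|Z^\eps\|_{L^2(\partial D)}^2\le C\big(\eps^{-1}\|Z^\eps\|^2_{L^2(S_\eps)}+\eps\|\nabla Z^\eps\|^2_{L^2(S_\eps)}\big)\le C\kappa^2.
\]
On $\partial D$ we have $\zeta^\eps=-u-Z^\eps u$, and $u$ is bounded. This proves the convergence of the traces, and the last assertion follows from the trace theorem.

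To prove \eqref{eq:layer}, let $\rho=\max\{0,1-\dist(\cdot,\partial D)/\sigma_\eps\}$ and $b=\rho V^\eps u$. By \eqref{eq:strip} with $t=\sigma_\eps$, and by the bound $\|V^\eps\|_{L^p}\|\nabla u\|_{L^{2d}}\le C\|u\|_{W^{2,d}}$ for the term containing $\nabla u$,
\[
\|\nabla b\|_{L^2}+\sigma_\eps^{-1}\|b\|_{L^2}\le C\sigma_\eps^{-1/2}\|u\|_{W^{2,d}} .
\]
The field $w=\zeta^\eps+b=u^\eps/\sigma_\eps^2-V^\eps(1-\rho)u$ lies in $H^1_0(D^\eps)$. Lemma \ref{lem:res} with $\phi=u$, together with \eqref{eq:lame} and \eqref{eq:poinD}, gives
\[
|a_D(\zeta^\eps,w)|\le C(\sigma_\eps+\kappa)\|u\|_{W^{2,d}}\|\nabla w\|_{L^2}.
\]
Since $a_D(w,w)=a_D(\zeta^\eps,w)+a_D(b,w)$, it follows that $\|\nabla w\|_{L^2}\le C\sigma_\eps^{-1/2}\|u\|_{W^{2,d}}$. Now apply \eqref{eq:poinD} to $w$ and write $\zeta^\eps=w-b$.
\end{proof}

Combining \eqref{eq:layer} with \eqref{eq:Z}, we get
\[
\|u^\eps/\sigma_\eps^2-M^{-1}f\|_{L^2(D)}\le C(\sigma_\eps^{1/2}+\kappa)\|f\|_{W^{2,d}}
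\]
with no condition on the trace of $f$. This is the rate found for the Stokes system in \cite{JLP}.

%%%%%%%%%%%%%%
\appendix

\section{Two descriptions of the capacity matrix}\label{app}

Let $d\ge3$. In \cite{Jing21}, $A_T$ is the matrix with columns $a_j^*$, where $a_j^*$ is the constant value on $T$ of $E*(\phi_j^*\,dS)$ for a density $\phi_j^*\in L^2(\partial T)$ with $\int_{\partial T}\phi_j^*=e_j$. We check that any such densities give $A_T=M_T^{-1}$. This serves only to match notation and is not used above.

Let $U\in\dot H^1$ solve $a_{\R^d}(U,z)=\int_{\partial T}\phi_j^*\cdot z$ for all $z\in\dot H^1$. By \eqref{eq:rep}, $U=E*(\phi_j^*\,dS)$, so $U=a_j^*$ on $T$. Since $U$ is orthogonal to all fields that vanish on $T$, we have $U=Wa_j^*$. Choosing $z=Wc$ gives $M_Ta_j^*\cdot c=e_j\cdot c$ for every $c\in\R^d$. Hence $M_TA_T=I$.

\end{document}
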